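\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}

\title{Entry in Search Contests of Arbitrary Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a search contest, each player takes up to $k$ costly draws and the best accepted draw wins a prize. Without recall, Ozdenoren and Erkurt proved that the acceptance threshold is single-peaked in the number of players when $k=2$, and left larger $k$ open. We settle the question for every depth and every admissible cost. The symmetric equilibrium is unique, and each of its thresholds is single-peaked in the number of players. More precisely, entry raises a threshold exactly when the cost is below a critical level, which falls with the number of players and rises from one round to the next. With free search, every entrant raises every threshold. We also show, with and without recall, that the peak moves to larger fields as search becomes cheaper, and we find its asymptotic location.
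\end{abstract}

\noindent\textbf{Keywords:} Contests, sequential search, optimal stopping, entry, comparative statics.

\noindent\textbf{JEL Codes:} C72, D44, D83.

\section{Introduction}

Several firms each interview candidates for one post before a deadline, and the firm that makes the best hire wins a contract. Interviews are costly, and a rejected candidate does not come back. When one more firm joins the race, a middling hire becomes less likely to win, which argues for a higher standard. Another interview also becomes less likely to pay for itself, which argues for a lower one. \citet{OE2026} call these forces selectivity and discouragement. This paper determines which of them prevails.

The model is theirs: $N$ players take up to $k$ draws each, at a cost $c$ per draw, and compete for a unit prize. When rejected draws can be recalled, a strategy is one threshold, and their Theorem~1 shows that its equilibrium value is single-peaked in $N$. Without recall a strategy has $k-1$ thresholds, and less was known. Their Theorem~2 gives single-peakedness for $k=2$. For $k=3$, their Theorem~3 gives a unique symmetric equilibrium whose thresholds rise with entry at sufficiently small cost. For $k\geq4$ they prove existence, the ordering of thresholds across rounds, and bounds for large fields. For example, at zero cost and $N\geq k^3$, all thresholds rise when the field is multiplied by at least $k$. They list as open the shape of the thresholds for $k\geq3$, the effect of entry at a given field size for $k\geq4$, and the dependence of the peak on cost under recall.

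We answer these three questions. Without recall, the symmetric equilibrium is unique at every depth. For each round $r$ there is a critical cost $c_r(N)$ such that entry raises the round-$r$ threshold if $c<c_r(N)$ and lowers it if $c>c_r(N)$. The critical cost is positive and strictly decreasing in $N$. Hence every threshold is single-peaked at every positive cost, and strictly increasing at zero cost. The peaks are ordered: discouragement reaches the first round first and the rounds near the deadline last.

The peaks move to larger fields as the cost falls, and the same is true under recall. As $c\to0$, the peak field size is asymptotic to $1/(kc)$ without recall and to about $0.535/(kc)$ with recall.

\paragraph{Related literature.} The closest paper is \citet{OE2026}, from which we take three ideas besides the model. They write the equilibrium condition as a payoff identity. They prove single-peakedness by showing that every critical point is a strict maximum. And at three draws they subtract two indifference conditions to obtain a cost-free relation between the thresholds. That relation is the first step of our recursion. Our contribution is to continue it to every depth with a two-dimensional state, and to bound its first and second derivatives uniformly in the depth.

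The contest with recall is the research tournament of \citet{Taylor1995}. As reported by Ozdenoren and Erkurt, \citet{BUT2026} prove single-peakedness in a continuous-time version with recall and show that its peak falls as the horizon grows. Our Proposition~\ref{prop:recall} is a finite-depth counterpart of the latter result. \citet{Whitmeyer2017} studies a game without recall in which search is free, and obtains a uniqueness result for symmetric cutoff strategies in that setting. \citet{SeelStrack2013} study a stopping contest driven by Brownian motions instead of independent draws.

\paragraph{Roadmap.} Section~\ref{sec:model} sets up the contest, and Section~\ref{sec:eq} solves for its symmetric equilibrium. Section~\ref{sec:entry} contains the main theorem and its analogue under recall. Section~\ref{sec:conc} closes the paper. The proofs are collected in the appendix.

\section{Model}\label{sec:model}

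Each of $N\geq2$ risk-neutral players privately observes up to $k\geq2$ independent draws from a common continuous distribution. After each draw she either submits it or discards it for good, and she must submit the $k$th draw if she reaches it. The highest submission wins. We normalize the prize to one, so the cost per draw $c$ is also the cost-prize ratio, and we assume $0\leq c<1/N$. Only ranks matter, so we measure draws by their quantiles, which are uniform on $[0,1]$. Throughout,
\[
n=N-1,\qquad \nu=1/N .
\]

A threshold strategy accepts a quantile $u$ in round $r$ if $u\geq a_r$, where $a_k=0$. The submitted quantile has the continuous and strictly increasing CDF
\[
H(u)=\sum_{r=1}^{k}a_1\cdots a_{r-1}\,(u-a_r)^+ .
\]
Against rivals who all use this strategy, a submission $u$ wins with probability $\Phi(u)=H(u)^n$. The value $w_i$ of continuing with $i$ draws left satisfies
\begin{equation}\label{eq:bellman}
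w_1=-c+\int_0^1\Phi\,du,\qquad
w_{i+1}=-c+\int_0^1\max\{\Phi,w_i\}\,du=w_1+\int_0^1(w_i-\Phi)^+du .
\end{equation}
A \emph{symmetric equilibrium} is a profile with $\Phi(a_r)=\max\{w_{k-r},0\}$ for every $r<k$. These conditions make sense for real $N\geq2$, and we treat $N$ as real.

If $w_1\leq0$ in a symmetric equilibrium, then all values equal $w_1$ and all thresholds are zero. But then $w_1=\nu-c>0$, a contradiction. So $w_1>0$, and \eqref{eq:bellman} gives $0<w_1<w_2<\dots<1$. The symmetric equilibria are therefore the solutions of
\begin{equation}\label{eq:round}
1>a_1>\dots>a_{k-1}>0,\qquad \Phi(a_r)=w_{k-r}\quad(r=1,\dots,k-1).
\end{equation}

\section{Equilibrium without Recall}\label{sec:eq}

\subsection{A Recursion for the Thresholds}

Every threshold enters every equation in \eqref{eq:round}. Nevertheless, the last threshold determines the others one at a time. For $m>0$ let
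\[
\rho(m)=1+(1-\nu)m,\qquad \varphi(m)=\rho(m)^{1/n},\qquad \psi(m)=m\varphi(m).
\]
Given $p>0$, set $z_0=0$ and $m_1=p$, and define for $i\geq1$
\begin{equation}\label{eq:rec}
b_i=z_{i-1}+m_i,\qquad z_i=\frac{b_i}{1+m_i},\qquad m_{i+1}=z_i\,\psi(m_i).
\end{equation}
Neither $c$ nor $k$ appears in \eqref{eq:rec}. Write $q_i=1-z_i$, $D_i=1/q_i$, and $d_i=m_iD_{i-1}$. Direct substitution gives
\begin{equation}\label{eq:ids}
\begin{aligned}
D_i&=(1+m_i)D_{i-1}=1+b_iD_{i-1}, &\qquad b_{i+1}&=b_i\,\frac{1+\psi(m_i)}{1+m_i}>b_i,\\
d_i&=1-(1-b_i)D_{i-1}, & d_{i+1}&=b_i\,\varphi(m_i)\,d_i .
\end{aligned}
\end{equation}
In equilibrium $b_i$ will be the threshold used when $i$ further draws are available, $D_{k-1}$ the expected number of draws, and $d_k^{\,n}$ the payoff. Define
\begin{equation}\label{eq:C}
C(p,N)=\frac{\nu-d_k^{\,n}}{D_{k-1}} .
\end{equation}

\begin{proposition}\label{prop:rec}
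A profile is a symmetric equilibrium if and only if $a_r=b_{k-r}$ for $r=1,\dots,k-1$, where the $b_i$ are generated by \eqref{eq:rec} from some $p>0$ with $C(p,N)=c$.
\end{proposition}

\subsection{Uniqueness}

Each step of the recursion is increasing in its inputs, so the equation $C(p,N)=c$ has only one root.

\begin{theorem}\label{thm:unique}
For every $k\geq2$, $N\geq2$, and $c\in[0,1/N)$, the contest without recall has exactly one symmetric equilibrium. Its thresholds $a_r(N,c)$, $r<k$, are smooth in $(N,c)$ and strictly decreasing in $c$.
\end{theorem}

\begin{remark}
The word ``symmetric'' cannot be dropped. Let $N=3$, $k=2$, $a=\sqrt{10}-3$, and $c=\frac13-a^2$. Suppose one player uses threshold $a$ and the other two use threshold zero. The first faces $\Phi(u)=u^2$ and has $w_1=a^2$, so her threshold is optimal. Each of the others has $w_1=\frac13-\frac a6+\frac{a^3}6-c=0$, so theirs is optimal too.
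\end{remark}

\section{The Effect of Entry}\label{sec:entry}

\subsection{Without Recall}

Our main result divides the parameter space into a region of selectivity and a region of discouragement, separated by one decreasing curve for each round.

\begin{theorem}\label{thm:main}
Fix $k\geq2$. There are smooth functions $c_1,\dots,c_{k-1}$ on $[2,\infty)$, with $0<c_r(N)<1/N$, that have the following properties.
\begin{enumerate}
\item[(i)] For all $N\geq2$ and $c\in[0,1/N)$, the derivative $\partial a_r(N,c)/\partial N$ has the sign of $c_r(N)-c$.
\item[(ii)] Each $c_r$ is strictly decreasing.
\item[(iii)] $c_1(N)<c_2(N)<\dots<c_{k-1}(N)$ for every $N$.
\item[(iv)] $Nc_r(N)\to1/k$ as $N\to\infty$.
\end{enumerate}
\end{theorem}

For $0<c<c_r(2)$ let $N_r^\dagger(c)$ be the solution of $c_r(N)=c$, and for $c_r(2)\leq c<1/2$ let $N_r^\dagger(c)=2$. In both cases $N_r^\dagger(c)<1/c$. The following is immediate from the theorem.

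\begin{corollary}[Single-peakedness at every depth]\label{cor:peak}
Fix $k\geq2$ and a round $r<k$.
\begin{enumerate}
\item[(i)] For $c\in(0,1/2)$, the threshold $a_r(N,c)$ is strictly increasing in $N$ on $[2,N_r^\dagger(c)]$ and strictly decreasing on $[N_r^\dagger(c),1/c)$.
\item[(ii)] The peaks satisfy $N_1^\dagger(c)\leq\dots\leq N_{k-1}^\dagger(c)$, and each inequality is strict if its right side exceeds two. The peak $N_r^\dagger(c)$ is strictly decreasing on $(0,c_r(2)]$, and $N_r^\dagger(c)\sim1/(kc)$ as $c\to0$.
\item[(iii)] With free search, $a_r(N,0)$ is strictly increasing on all of $[2,\infty)$.
\end{enumerate}
\end{corollary}

When search is cheap, entry thus keeps raising standards until the cost $Nkc$ of a full search by all players is about equal to the prize.

To prove the theorem, we hold the round-$r$ threshold fixed and study the cost $C$ that supports it as $N$ varies. Both (i) and (ii) reduce to the signs of two second derivatives of $C$ at its critical points in $N$. The difficulty is that the other thresholds move in opposite directions: those of later rounds rise with $N$ and those of earlier rounds fall. The later rounds affect the rest of the recursion through the single number $m_{k-r}$. We bound its second derivatives from one side, and use the first-order condition to show that this is the side that matters. Convexity then propagates through the earlier rounds.

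\subsection{With Recall}

Under recall, a player who stops submits the best draw she has seen. We use the following results of \citet[Lemma~2, Proposition~4, and the proof of Theorem~1]{OE2026}. For $c\in(0,1/N)$, the symmetric equilibrium threshold $a^*(N,c)$ is the unique root $a\in(0,1)$ of
\begin{equation}\label{eq:recall}
c=\frac{1/N-R(A,N)}{1+a+\dots+a^{k-1}},\qquad A=a^k,\qquad R(A,N)=A^{N-1}-\frac{N-1}{N}A^N ,
\end{equation}
whose right side has a negative derivative in $a$. The derivative $\partial a^*/\partial N$ has the sign of
\[
\Theta(A,N)=R(A,N)\ln\frac1A-\frac{1-A^N}{N^2},
\]
which is the partial derivative of $1/N-R$ in $N$. Finally, $\partial\Theta/\partial N<0$ at every zero of $\Theta$ with $0<A<1$. One more computation determines how the peak depends on cost.

\begin{proposition}\label{prop:recall}
Fix $k\geq2$. There is a smooth, strictly decreasing function $c^R$ on $[2,\infty)$, with $0<c^R(N)<1/N$, such that $\partial a^*/\partial N$ has the sign of $c^R(N)-c$. The peak field size is therefore strictly decreasing in $c$ until it reaches two. As $c\to0$ it is asymptotic to $L^2e^{-L}/(kc)$, where $L\approx1.793$ is the positive root of $e^L=1+L+L^2$.
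\end{proposition}

Since $L^2e^{-L}\approx0.535$, removing recall almost doubles the range of field sizes over which entry raises standards at low cost.

\section{Conclusion}\label{sec:conc}

The contest without recall has a one-parameter description at every depth. Its symmetric equilibrium is unique, and entry raises each threshold up to one turning point and lowers it afterwards. The turning point comes later when search is cheaper and when the deadline is nearer. We have not classified the asymmetric equilibria, and we have not treated uncertain recall, which Ozdenoren and Erkurt also propose for study.

\appendix
\begin{center}{\Large\bfseries Appendix}\end{center}

\section{Proofs for Section~\ref{sec:eq}}

\begin{proof}[Proof of Proposition~\ref{prop:rec}]
\emph{Step 1: the submission distribution.} Take any profile $0=b_0<b_1<\dots<b_{k-1}<1$, where $b_i=a_{k-i}$. Define $D_0=1$, $D_i=1+b_iD_{i-1}$, $z_i=1-1/D_i$, and $m_i=b_i-z_{i-1}$. Then $D_i/D_{i-1}=1+m_i$, and the first two equations of \eqref{eq:rec} hold.

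Let $u\in[b_i,b_{i+1}]$, or $u\in[b_{k-1},1]$ if $i=k-1$. To submit less than $u$, a player must reject her first $k-1-i$ draws. She then takes $D_i$ draws in expectation and accepts any that exceeds $u$. Hence
\[
H(u)=b_{i+1}\cdots b_{k-1}\bigl(1-(1-u)D_i\bigr)=S_i(u-z_i),\qquad S_i=b_{i+1}\cdots b_{k-1}D_i .
\]
Since $S_{i-1}=z_iS_i$, the heights $h_i=H(b_i)$ satisfy $h_i=S_{i-1}m_i=S_iz_im_i$. So $m_i>0$, and for $i\leq k-2$ the third equation of \eqref{eq:rec} is equivalent to $h_{i+1}^n=\rho(m_i)h_i^n$.

\emph{Step 2: the values.} Put $G_i=(1-\nu)m_ih_i^n$ and $G_0=h_0=0$. Substituting $u=z_{i-1}+H/S_{i-1}$ gives
\[
\int_{b_{i-1}}^{b_i}u\,d\Phi=G_i+z_{i-1}\bigl(h_i^n-h_{i-1}^n-G_{i-1}\bigr).
\]
Suppose that $w_l=h_l^n$ for all $l\leq i$, where $i\leq k-1$. By \eqref{eq:bellman} and integration by parts, $w_{l+1}=w_1+\int_0^{b_l}u\,d\Phi$ for $l\leq i$. Since $z_0=0$, induction on $l$ yields $w_{l+1}-w_l=G_l$ for $l\leq i$. In particular,
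\[
w_{i+1}=\rho(m_i)h_i^n .
\]
Thus \eqref{eq:round} holds if and only if $w_1=h_1^n$ and the profile follows \eqref{eq:rec}. In that case $w_k=\rho(m_{k-1})h_{k-1}^n=d_k^{\,n}$.

\emph{Step 3: the cost.} For a profile that follows \eqref{eq:rec}, exactly one real number $\hat c$, used as the cost, gives $w_1=h_1^n$. At that cost the profile is optimal against itself, so
\[
d_k^{\,n}=w_k=\int_0^1H^n\,dH-\hat cD_{k-1}=\nu-\hat cD_{k-1}.
\]
Hence $\hat c=C(p,N)$. Finally, if $C(p,N)=c\geq0$, then $d_k<1$, and \eqref{eq:ids} gives $0<b_1<\dots<b_k<1$. So every root $p$ generates a profile of the kind considered in Step~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
With primes denoting derivatives in $p$,
\begin{equation}\label{eq:prime}
(1+m_i)z_i'=z_{i-1}'+q_im_i',\qquad m_{i+1}'=\psi(m_i)z_i'+z_i\psi_m(m_i)m_i' .
\end{equation}
By induction, $m_i$, $z_i$, $b_i$, $D_i$, and $d_i$ have positive derivatives for all $i\geq1$. By \eqref{eq:ids}, $d_k$ increases from $0$ to $\infty$ with $p$, so $C\geq0$ exactly on an interval $(0,\bar p]$. On this interval $C'<0$, and $C$ falls from $\nu$ to $0$. The result follows from Proposition~\ref{prop:rec} and the implicit function theorem.
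\end{proof}

\section{Proofs for Section~\ref{sec:entry}}

\subsection*{Elementary bounds}

Regard $\rho$, $\varphi$, and $\psi$ as functions of $(m,\nu)$, with the subscripts $m$ and $\nu$ denoting partial derivatives. Put
\[
\kappa=\frac{\nu m}{\rho},\qquad f=\frac{\partial\ln\varphi}{\partial\nu},\qquad \eta=\ln\frac{1+\psi}{1+m}.
\]
Differentiation gives
\begin{equation}\label{eq:psi}
\frac{m\psi_m}{\psi}=1+\kappa=\frac{1+m}{\rho},\qquad
\frac{\psi_{mm}}{\psi_m}=\frac{\nu(2+m)}{\rho(1+m)},\qquad
\frac{\psi_{m\nu}}{\psi_m}=f+\frac m\rho ,
\end{equation}
\begin{equation}\label{eq:eta}
(1+m)\eta_m=\kappa+(1+\kappa)\frac{\varphi-1}{1+\psi},\qquad \eta_\nu=\frac{f\psi}{1+\psi}.
\end{equation}

\begin{lemma}\label{lem:elem}
Let $0<m<1$ and $0<\nu\leq1/2$.
\begin{enumerate}
\item[(i)] $m/\rho\leq m(1+m)/\rho^2\leq f\leq m$ and $f_\nu\geq0$.
\item[(ii)] $1+\kappa\leq1+\kappa\varphi\leq\varphi\leq1+\nu m\leq\rho$.
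\item[(iii)] $0<(1+m)\eta_m\leq2\kappa$, $\eta_\nu>0$, $\eta_{\nu\nu}\geq0$, and $\nu\eta_{m\nu}\geq\eta_m$.
\item[(iv)] If $m\leq3/5$, then $\eta_{mm}\geq0$ and $\nu\eta_\nu\leq m\eta_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have
\[
\ln\varphi=\int_0^m\frac{\nu\,dv}{1+(1-\nu)v},\qquad f=\int_0^m\frac{(1+v)\,dv}{(1+(1-\nu)v)^2}.
\]
The last integrand is nonincreasing in $v$ and nondecreasing in $\nu$.

(ii) The function $\varphi$ is concave in $m$, with value $1$ and slope $\nu$ at zero, and $m\varphi_m=\kappa\varphi$.

(iii) The first three claims follow from \eqref{eq:eta}, (i), and (ii). For the fourth, it suffices that
\[
\frac{(1+m)\eta_m}{\nu}=\frac m\rho+\frac{\varphi-1}{\nu}\cdot\frac{1+m}{\rho(1+\psi)}
\]
be nondecreasing in $\nu$. The term $m/\rho$ is increasing. So is $(\varphi-1)/\nu$, because $\varphi$ is convex in $\nu$ and equals one at $\nu=0$. Finally,
\[
\frac{\partial}{\partial\nu}\ln\bigl(\rho(1+\psi)\bigr)\leq m\Bigl(\frac{\psi}{1+\psi}-\frac1\rho\Bigr)\leq0,
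\]
because $(\rho-1)\psi\leq(1-\nu)(1+\nu)\leq1$.

(iv) Let $a=1+(1+m)\eta_m\in[1,1+2\kappa]$. Then
\[
(1+m)^2\eta_{mm}=a\Bigl[\frac{\nu(2+m)}\rho-\Bigl(a-\frac1a\Bigr)\Bigr]\geq0,
\]
since $a-1/a\leq2(a-1)\leq4\nu m/\rho$ and $4m\leq2+m$. Next, $1/\varphi\geq1-\nu m$ and $1/\rho\geq1/(1+m)\geq m$, so $1/\varphi+1/\rho\geq\rho$. By \eqref{eq:eta}, (i), and (ii),
\[
\rho(1+\psi)\eta_m\geq\nu m+\kappa\varphi=\nu\psi\Bigl(\frac1\varphi+\frac1\rho\Bigr)\geq\nu\psi\rho\geq\rho(1+\psi)\frac{\nu\eta_\nu}{m}.\qedhere
\]
\end{proof}

\subsection*{First derivatives}

Fix a round $r<k$ and let $j=k-r$. Since $\partial b_j/\partial p>0$, we may use $\nu$ and $s=b_j$ as coordinates in place of $N$ and $p$. For a function $g$ of $(\nu,s)$ write
\[
\dot g=\nu\frac{\partial g}{\partial\nu},\qquad g'=\frac{\partial g}{\partial s},\qquad
\cS g=\nu^2\frac{\partial^2g}{\partial\nu^2},\qquad \cA g=\cS g+2\dot g=N^2\frac{\partial^2g}{\partial N^2}.
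\]
These operators act on composite expressions such as $\psi(m_i,\nu)$ through both arguments. Equations \eqref{eq:prime} still hold, and $m_i',z_i',b_i'>0$ for $i\geq1$. Define
\[
x_i=\frac{\dot m_i}{m_i},\quad y_i=\frac{\dot b_i}{b_i},\quad \zeta_i=-\frac{\dot z_i}{z_i},\quad \lambda_i=\frac{\dot D_i}{D_i},\quad X_i=\frac{m_i'}{m_i},\quad \Lambda_i=\frac{D_i'}{D_i},
\]
with $\lambda_0=\Lambda_0=0$. Within one step of the recursion we omit the index $i$, write $+$ for the index $i+1$, and evaluate $\rho,\psi,\kappa,f,\eta$ at $m=m_i$. From \eqref{eq:rec} and \eqref{eq:ids},
\begin{gather}
\zeta=\frac{mx}{1+m}-y,\qquad
\lambda=-\frac{z\zeta}{q}=\lambda_{i-1}+\frac{mx}{1+m}=z(\lambda_{i-1}+y),\label{eq:lin1}\\
x_+=\frac qz\lambda+(1+\kappa)x+\nu f,\qquad y_+=y+m\eta_mx+\nu\eta_\nu,\label{eq:lin2}\\
\Lambda=\frac{z'}q=\Lambda_{i-1}+\frac{mX}{1+m},\qquad X_+=\frac qz\Lambda+(1+\kappa)X.\label{eq:lin3}
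\end{gather}

All estimates below are made at points where $C\geq0$, so that $b_1<\dots<b_k<1$. We then have $m<1$ and $q=(1-b+m)/(1+m)>m/(1+m)$ for $i\leq k$. For $i<k$, the inequality $b_+=z(1+\psi)<1$ gives
\begin{equation}\label{eq:range}
\psi<\frac qz,\qquad m_+<q,\qquad m_+<\frac{\psi}{1+\psi}\leq\frac35 .
\end{equation}
Define $E_i$ and $\pi_i$ by $X_i=E_i\Lambda_i$ and $x_i=E_i\lambda_i+\pi_i$.

\begin{lemma}\label{lem:E}
For $1\leq i\leq k$, we have $E_i\geq1+m_i$ and $0\leq\pi_i\leq(1-m_i)/n$. For $1\leq i<k$, we have $X_{i+1}\geq\Lambda_i$, and $\lambda_i\leq0$ implies $x_{i+1}\leq1/n$.
\end{lemma}

\begin{proof}
At $i=1$, $E=(1+m)/m$ and $\pi=0$. Assume the first two bounds at some $i<k$. By \eqref{eq:lin2} and \eqref{eq:lin3}, $X_+=\hat E\Lambda$ and $x_+=\hat E\lambda+\hat\pi$, where
\[
\hat E=\frac qz+(1+\kappa)E,\qquad \hat\pi=(1+\kappa)\pi+\nu f .
\]
Since $(1+\kappa)(1+m)\geq1+m+\nu m\geq1+\psi$, \eqref{eq:range} gives
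\[
\hat E\geq1+2\psi\geq\frac{1+m_+}{1-m_+}.
\]
Also
\[
0\leq n\hat\pi\leq\frac{1-m^2}{\rho}+(1-\nu)m=1-\frac{m^2-(1-\nu)^2m^2}{\rho}\leq1 .
\]
This proves the last two claims. Eliminating $\lambda$ and $\Lambda$ by \eqref{eq:lin1} and \eqref{eq:lin3} at $i+1$ gives
\[
\frac1{E_+}=\frac1{\hat E}+\frac{m_+}{1+m_+}\leq\frac1{1+m_+},\qquad
0\leq\pi_+=\frac{\hat\pi}{1+\hat Em_+/(1+m_+)}\leq\frac{1-m_+}{n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sign}
Let $1\leq i\leq k$.
\begin{enumerate}
\item[(i)] $y_i$ has the sign of $i-j$. Moreover $x_i\geq0$ for $i\geq j$, $\lambda_i\leq0$ for $i\leq j$, and $\dot d_k\geq0$.
\item[(ii)] $y_i\geq-m_i/n$ and $x_i\geq-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:lin1}, $x=\pi+(Ez/q)\bigl(y-mx/(1+m)\bigr)$. Hence $y\geq0$ implies $x\geq0$, and then $y_+>y$ by \eqref{eq:lin2}. Since $y_j=0$, this gives the signs of $y_i$ and $x_i$. The sign of $\lambda_i$ follows from $\lambda=z(\lambda_{i-1}+y)$. Finally, $\dot d_j=-(1-s)\dot D_{j-1}\geq0$, and the factors $b_i\varphi(m_i)$ that lead from $d_j$ to $d_k$ in \eqref{eq:ids} have nonnegative derivatives in $\nu$.

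(ii) Only $i<j$ needs proof. Suppose $y<-m/n$, and put $\theta=zm/q$. Since $\lambda\leq0$, Lemma~\ref{lem:E} gives
\[
x\leq\frac{1-m}n+(1+m)\lambda=\frac{1-m}{n}+\frac{(1+m)\theta}{m}\,y-\theta x .
\]
We have $1-\theta=(1-b)/q$, which is positive and at most $(1-b)(1+m)/m$. Therefore
\[
nx\leq\frac{1-\theta}{1+\theta}-m\leq\frac{(1-b)(1+m)}m-m,
\]
and \eqref{eq:lin2} yields
\[
n(y_+-y)\leq(1-b)(1+m)\eta_m-m^2\eta_m+(1-\nu)\frac{m\psi}{1+\psi}.
\]
By Lemma~\ref{lem:elem}, $(1+m)\eta_m\leq m/\rho\leq\psi/(1+m)$. By \eqref{eq:eta},
\[
\frac\psi{1+\psi}=\frac m{1+m}+\frac{m(\varphi-1)}{(1+m)(1+\psi)}\leq\frac m{1+m}+m\eta_m .
\]
Using also $\psi\leq m+\nu m^2$, we get
\[
n(y_+-y)\leq\frac{(1-b)\psi+(1-\nu)m^2}{1+m}\leq\frac{m+m^2-b\psi}{1+m}=m-m_+ .
\]
So $y_+<-m_+/n$. Repeating the argument leads to $y_j<0$, a contradiction. For the second bound, $\dot m=\dot b-\dot z_{i-1}\geq by\geq-m$.
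\end{proof}

\subsection*{Second derivatives}

We show that each of the inequalities
\begin{equation}\label{eq:inv}
b_i'\,\cA m_i\geq m_i'\,\cA b_i,\qquad\qquad b_i'\,(\dot m_i'+m_i')\geq m_i'\,\dot b_i'
\end{equation}
is preserved by one step of the recursion.

\begin{lemma}\label{lem:pure}
If the first inequality in \eqref{eq:inv} holds at some $i<k$, then it holds at $i+1$.
\end{lemma}

\begin{proof}
Let $\Omega=b'\cA m-m'\cA b$. From $b=z(1+m)$ and $b_+=z+m_+$,
\[
\Omega=(1+m)(z'\cA m-m'\cA z)-2\dot z\dot m\,m',\qquad \Omega_+=z'\cA m_+-m_+'\cA z .
\]
From $m_+=z\psi$,
\[
\cA m_+=\psi\cA z+z\psi_m\cA m+2\dot z\dot\psi+z\bigl(\psi_{mm}\dot m^2+2\nu\psi_{m\nu}\dot m+\nu^2\psi_{\nu\nu}+2\nu\psi_\nu\bigr).
\]
Combining these identities with \eqref{eq:prime} and \eqref{eq:psi} gives
\[
\Omega_+=\frac{z\psi_m}{1+m}\,\Omega+\nu z'm_+\Sigma,
\]
where
\[
\Sigma=\frac{m(2+m)}{\rho^2}x^2+\frac{2(1+m)}\rho\Bigl(f+\frac m\rho\Bigr)x+2f(1-\zeta)+\nu(f^2+f_\nu)-\frac{2N}{\rho}xU
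\]
and $U=\zeta(1+m+zm'/z')$. Since $\zeta zm'/z'=-mE\lambda=m(\pi-x)$, we also have
\[
U=(1+m)\zeta+m(\pi-x)=m\pi-(1+m)y .
\]
It remains to show that $\Sigma\geq0$.

\emph{Case 1: $x\geq0$ and $\zeta\leq0$.} Then $U\leq0$, and every term of $\Sigma$ is nonnegative.

\emph{Case 2: $x\geq0$ and $\zeta>0$.} Then $\lambda<0$, and Lemmas~\ref{lem:E} and~\ref{lem:sign} give
\[
x\leq\frac{1-m}n,\qquad \zeta\leq\frac mn+\frac{mx}{1+m},\qquad U\leq\frac{2m}n .
\]
Insert the last two bounds into $\Sigma$. The coefficient of the term linear in $f$ is then nonnegative, so in that term we may replace $f$ by $m(1+m)/\rho^2$. Use also
\[
f^2+f_\nu\geq\frac{m^2}{\rho^2},\qquad \frac{(1+m)^2}\rho\geq1+m+\nu m,\qquad \frac{N\rho}n=1+\frac1n+m .
\]
The result is
\[
\frac{\rho^2}{2m}\Sigma\geq\Bigl[x^2-\frac{2x}n+1-\frac{m^2}n\Bigr]+m\Bigl[\frac{x^2}2-(1-\nu)x+1-\frac1n+\frac\nu2\Bigr].
\]
The first bracket is at least $(1-x)^2-m^2\geq0$. In the second, $x^2/2-(1-\nu)x\geq-(1-\nu)/2$ and $1-1/n\geq1-2\nu$, so it is at least $(1-2\nu)/2\geq0$.

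\emph{Case 3: $x=-\xi<0$.} Then $i<j$, so $0\leq\zeta\leq-y\leq m$. Also $U\geq(1+m)\zeta+m\xi$. Since $N\geq2$,
\[
\Sigma\geq\frac{m(2+m+4\rho)}{\rho^2}\,\xi^2-\frac{2(1+m)}{\rho}\Bigl(f+\frac m\rho-2\zeta\Bigr)\xi+2f(1-\zeta).
\]
The right side is affine in $\zeta$, so it suffices to check $\zeta=m$ and $\zeta=0$. At $\zeta=m$ all three terms are nonnegative. At $\zeta=0$ the quadratic in $\xi$ has nonpositive discriminant, because $(f+m/\rho)^2\leq4fm$ and $2(1+m)^2\leq6+3m\leq2+m+4\rho$.
\end{proof}

\begin{lemma}\label{lem:mixed}
If the second inequality in \eqref{eq:inv} holds at some $i<k$, then it holds at $i+1$. Moreover, the ratios $\epsilon_i=z_{i-1}'/m_i'$ satisfy $\epsilon_i+q_i\geq1/2$ for $1\leq i\leq k$.
\end{lemma}

\begin{proof}
Since $b'/m'=1+\epsilon$, the inequality says that $\dot\epsilon\leq1+\epsilon$. By \eqref{eq:prime},
\[
\vartheta:=\frac1{\epsilon_+}=\psi+T,\qquad T=\frac{b\psi_m}{\epsilon+q}.
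\]
The inequality at $i+1$ says that $\dot\vartheta+\vartheta+\vartheta^2\geq0$. Using $\dot q=z\zeta$ and $\dot\epsilon\leq1+\epsilon$, we find
\[
\dot\vartheta+\vartheta+\vartheta^2\geq(\dot\psi+\psi)+T\Bigl[(2\psi+y)+\frac{\psi_{mm}\dot m+\nu\psi_{m\nu}}{\psi_m}+\frac{z\bigl((1+m)\psi_m-1-\zeta\bigr)}{\epsilon+q}\Bigr].
\]
We check the four terms, using $x\geq-1$, $y\geq-m$, and $\nu f\geq\kappa$. First, $\dot\psi+\psi=\psi\bigl((1+\kappa)x+\nu f+1\bigr)\geq0$. Second, $2\psi+y\geq0$. By \eqref{eq:psi}, the third term equals $\kappa x(2+m)/(1+m)+\nu f+\kappa\geq0$. For the fourth,
\[
(1+m)\psi_m-1\geq(1+m)(1+2\kappa)-1\geq(1+2\nu)m\geq 2m/n .
\]
This is at least $\zeta$: if $\zeta>0$, then $x\leq\pi\leq1/n$, so $\zeta\leq2m/n$ by \eqref{eq:lin1} and Lemma~\ref{lem:sign}(ii).

For the last claim, $q_1>1/2$. Assume $\epsilon+q\geq1/2$. We have $b\psi_m\leq b(1+m)=b^2/z\leq1/z$, so \eqref{eq:range} gives $\vartheta\leq(q+2)/z$ and $q_+\geq q/(1+q)$. Hence
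\[
\epsilon_++q_+\geq\frac{1-q}{2+q}+\frac q{1+q}=\frac{1+2q}{2+3q+q^2}\geq\frac12 .\qedhere
\]
\end{proof}

Both inequalities in \eqref{eq:inv} hold at $i=1$, because $b_1=m_1$. They therefore hold at $i=j$, where $b_j=s$, and they become
\begin{equation}\label{eq:atj}
\cA m_j\geq0,\qquad \dot m_j'+m_j'\geq0 .
\end{equation}

\subsection*{The comparison sequence}

Fix a point $(\nu,s)$. For $i\geq j$, the quantities $b_i,m_i,z_{i-1},D_{i-1},d_i$ are determined by $(\nu,s,m_j)$, starting from $z_{j-1}=s-m_j$. So is $C$. We write $g^\circ$ for the partial derivative of such a quantity in $m_j$, holding $\nu$ and $s$ fixed.

If $j\geq2$, replace the function $m_j(\nu,s)$ by a smooth function that has the same value and gradient at the fixed point, but for which both expressions in \eqref{eq:atj} vanish there. Running \eqref{eq:rec} from index $j$ produces the \emph{comparison sequence}. If $j=1$, the comparison sequence is the original one, for which $\cA m_1=0$ already.

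At the fixed point, all values and first derivatives are unchanged, so all bounds on them remain valid. The induction steps of Lemmas~\ref{lem:pure} and~\ref{lem:mixed} use only those bounds and one step of \eqref{eq:rec}. Hence the comparison sequence also satisfies \eqref{eq:inv} there for $j\leq i\leq k$.

\begin{lemma}\label{lem:forward}
At the fixed point, the comparison sequence satisfies
\[
\cA m_k\geq0,\qquad \dot m_k'+m_k'\geq0,\qquad \cS\ln D_{k-1}\geq0 .
\]
If $\lambda_{k-1}\leq1$, it also satisfies $\lambda_{k-1}'\geq-\frac13(1-\lambda_{k-1})\Lambda_{k-1}$.
\end{lemma}

\begin{proof}
\emph{Step 1: the thresholds.} We show that $\cS\ln b_i$, $y_i'$, $\cA m_i$, and $\dot m_i'+m_i'$ are nonnegative for $j\leq i\leq k$. This holds at $i=j$. Assume it at $i<k$. Since $\ln b_+=\ln b+\eta$,
\begin{align*}
\cS\ln b_+&=\cS\ln b+\eta_m\cA m+2(\nu\eta_{m\nu}-\eta_m)\dot m+\eta_{mm}\dot m^2+\nu^2\eta_{\nu\nu},\\
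y_+'&=y'+\eta_m(\dot m'+m')+(\nu\eta_{m\nu}-\eta_m+\eta_{mm}\dot m)m' .
\end{align*}
Here $\dot m\geq0$. Moreover, either $i\geq2$ and $m\leq3/5$, or $i=j=1$ and $\dot m=0$. So both expressions are nonnegative by Lemma~\ref{lem:elem}. Since $y_+>0$, it follows that
\[
\cA b_+=b_+(\cS\ln b_++y_+^2+2y_+)\geq0,\qquad \dot b_+'=b_+y_+'+b_+'y_+\geq0 .
\]
Now \eqref{eq:inv} completes the induction.

\emph{Step 2: the expected number of draws.} From $D_{j-1}=1/(1-s+m_j)$ and $\cA m_j=0$,
\[
\cS\ln D_{j-1}=2D_{j-1}\dot m_j+(D_{j-1}\dot m_j)^2\geq0 .
\]
By \eqref{eq:ids}, $\ln D_i$ is an increasing convex function of $\ln b_i+\ln D_{i-1}$. Step~1 and induction give $\cS\ln D_{k-1}\geq0$.

\emph{Step 3: the last claim.} Assume $\lambda_{k-1}\leq1$. We prove $\lambda_i'\geq-\frac13(1-\lambda_i)\Lambda_i$ for $j-1\leq i\leq k-1$. In this range $\lambda_i$ is nondecreasing in $i$ by \eqref{eq:lin1}, so $\lambda_i\leq1$. If $j=1$, the starting case is trivial. If $j\geq2$, differentiating $\lambda_{j-1}=-D_{j-1}\dot m_j$ gives
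\[
\lambda_{j-1}'=d_j(X_j-x_j\Lambda_{j-1})\geq0,
\]
because $X_j\geq\Lambda_{j-1}$ and $x_j\leq1$ by Lemma~\ref{lem:E}.

For the step from $i-1$ to $i$, put
\[
\sigma=\frac{\Lambda_{i-1}}{\Lambda}=1-\frac{mE}{1+m}=\frac{\epsilon}{\epsilon+q},\qquad \chi=\frac{m\pi}{1+m},
\]
so that $\lambda_{i-1}=\sigma\lambda-\chi$. Lemmas~\ref{lem:E} and~\ref{lem:mixed} give
\[
m\leq1-\sigma\leq2q,\qquad 0\leq\chi\leq\min\{q,\,m(1-m)\}.
\]
Differentiating $\lambda=z(\lambda_{i-1}+y)$ and using $y'\geq0$ gives $\lambda'\geq z\lambda_{i-1}'+(q/z)\lambda\Lambda$. By the induction hypothesis, it is enough to show that
\[
\Psi(\lambda):=1-\lambda+\frac{3q}{z}\lambda-z\sigma(1-\sigma\lambda+\chi)\geq0 .
\]
Since $\lambda\geq z\lambda_{i-1}$, we have $\lambda\in[-\xi,1]$ with $\xi=z\chi/(1-z\sigma)$. The function $\Psi$ is affine, so we check the endpoints. At the upper one, $\Psi(1)\geq3q-(1-\sigma+\chi)\geq0$. At the lower one,
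\[
\Psi(-\xi)=(1-z\sigma)+(1-\sigma)\xi-\frac{3q\chi}{1-z\sigma}\geq0,
\]
because $(1-z\sigma)^2\geq\bigl(q(1-m)+m\bigr)^2\geq4qm(1-m)\geq3q\chi$.
\end{proof}

The next lemma lets us return from the comparison sequence to the original one.

\begin{lemma}\label{lem:return}
If $j\geq2$, then $b_k^\circ\geq0$, $m_k^\circ\geq0$, and $b_k^\circ(m_k+\dot m_k)\geq m_k^\circ\,\dot b_k$.
\end{lemma}

\begin{proof}
The map $(\ln b,\ln m)\mapsto(\ln b_+,\ln m_+)$ has Jacobian
\[
J=\begin{pmatrix}1&m\eta_m\\ 1&1+\kappa-\frac m{1+m}\end{pmatrix},\qquad \det J=\frac{1+\kappa}{1+\psi}>0,
\]
and all its entries are positive. For $i\geq j$ consider the column vectors $\mathbf u=(b^\circ/b,\,m^\circ/m)$ and $\mathbf v=(y,\,1+x)$. Then $\mathbf u_+=J\mathbf u$, so $\mathbf u$ is always nonnegative. Also
\[
\mathbf v_+=J\mathbf v+\Bigl(\nu\eta_\nu-m\eta_m,\ \nu f-\kappa+\frac m{1+m}\Bigr).
\]
As $m\leq3/5$, Lemma~\ref{lem:elem} shows that the added vector has a nonpositive first entry and a positive second entry. Therefore $\det(\mathbf u_+,\mathbf v_+)\geq\det J\cdot\det(\mathbf u,\mathbf v)$. The determinant $\det(\mathbf u,\mathbf v)$ is zero at $i=j$, so it is nonnegative at $i=k$, which is the claim.
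\end{proof}

\subsection*{Critical points}

From here on, abbreviate $b=b_k$, $m=m_k$, $d=d_k$, $x=x_k$, $X=X_k$, and also $D=D_{k-1}$, $\lambda=\lambda_{k-1}$, $\Lambda=\Lambda_{k-1}$. Thus $D=1/(1-b+m)$ and $d=mD$. Put
\[
w=d^{\,n},\qquad \omega=Nw,\qquad t=N\ln(1/d),\qquad \delta=\dot d/d=x+\lambda\geq0 .
\]
Since $C\geq0$, we have $\omega\leq1$ and hence $t\geq(N\ln N)/n>1$. Differentiating $CD+w=\nu$ and using $\dot n=-N$ gives
\begin{equation}\label{eq:foc}
ND\dot C=1-(1-\omega)\lambda-\omega(t+n\delta).
\end{equation}

\begin{lemma}\label{lem:crit}
At any point where $C\geq0$ and $\dot C=0$, we have $\omega t\leq1$, $\cS C<0$, and $\dot C'<0$.
\end{lemma}

\begin{proof}
\emph{Step 1: consequences of the first-order condition.} Let
\[
\alpha=1+(n-1)\omega\in[1,n],\qquad \beta=n\omega\,\frac{1-d}d-(1-\omega).
\]
The identity of differentials
\[
(1-\omega)\,\mathrm d\ln D+n\omega\,\mathrm d\ln d=D(\alpha\,\mathrm db+\beta\,\mathrm dm)
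\]
and \eqref{eq:foc} give
\[
D(\alpha\dot b+\beta\dot m)=1-\omega t,\qquad NC^\circ=-(\alpha b^\circ+\beta m^\circ).
\]
Furthermore,
\[
1+\beta=\omega\bigl(1+n(e^{\nu t}-1)\bigr)\geq\omega\bigl(1+n\nu t+\tfrac12(\nu t)^2\bigr)\geq\omega t .
\]
We claim that $\omega t\leq1$, and that $C^\circ\leq0$ when $j\geq2$. If $\beta\geq0$, both claims follow from the signs in Lemmas~\ref{lem:sign} and~\ref{lem:return}. If $\beta<0$, then $\omega t\leq1+\beta<1$. In this case $\alpha\dot b+\beta\dot m\geq-\beta/D\geq-\beta m$, so Lemma~\ref{lem:return} gives
\[
(\alpha b^\circ+\beta m^\circ)(m+\dot m)\geq m^\circ\bigl(\alpha\dot b+\beta(m+\dot m)\bigr)\geq0 .
\]

Next, $Ne^{t/N}\geq et$, so $1\geq\omega t=Nte^{t/N-t}\geq t^2e^{1-t}$. The concave function $2\ln t+1-t$ vanishes at $1$ and is positive at $3$. Since $t>1$, we conclude that
\[
t>3 .
\]

\emph{Step 2: reduction to the comparison sequence.} Let $j\geq2$. By the chain rule, $\cS C$ and $\dot C'$ equal their values for the comparison sequence plus $C^\circ\cA m_j$ and $C^\circ(\dot m_j'+m_j')$, respectively. Both corrections are nonpositive by Step~1 and \eqref{eq:atj}. So for every $j$ it suffices to prove the two inequalities for the comparison sequence, which we use in the remaining steps.

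\emph{Step 3: the second derivative in $\nu$.} Since $\dot C=0$, we have $-D\,\cS C=C\,\cS D+\cS w$. Lemma~\ref{lem:forward} gives $\cS D\geq0$ and $\cS\ln d\geq\cS\ln m\geq-2x-x^2$. Using $t>3$ and $nt-N\geq n$,
\[
\frac{\cS w}{w}=(t+n\delta)^2-2t-2N\delta+n\,\cS\ln d>3+n(2\delta+\delta^2)-n(2x+x^2).
\]
If $\lambda\geq0$, then $0\leq x\leq\delta$. If $\lambda<0$, then $0\leq x\leq1/n$ by Lemma~\ref{lem:E}, so $n(2x+x^2)\leq3$. In both cases $\cS w>0$, and so $\cS C<0$.

\emph{Step 4: the mixed derivative.} Put $\tau=t+n\delta-\lambda=t+(n-1)\delta+x$, so that $\tau>3+x$. By \eqref{eq:foc}, $1-\lambda=\omega\tau>0$. Differentiate \eqref{eq:foc} in $s$, using $\omega'=n\omega(X+\Lambda)$ and $t'=-N(X+\Lambda)$:
\[
-ND\dot C'=\alpha\lambda'+\omega\bigl[(n\tau-N)(X+\Lambda)+nx'\bigr].
\]
Lemma~\ref{lem:forward} gives $x'\geq-(1+x)X$ and $\alpha\lambda'\geq-\frac13n\omega\tau\Lambda$. Hence
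\[
-\frac{ND\dot C'}{\omega}\geq\bigl(n(\tau-1-x)-N\bigr)X+\Bigl(\frac23n\tau-N\Bigr)\Lambda .
\]
Both coefficients strictly exceed $2n-N\geq0$, so $\dot C'<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part (i).} Fix $N$. By the proof of Theorem~\ref{thm:unique}, $C\geq0$ exactly on an interval $0<s\leq\bar s$, and $C'<0$ there. At $s=\bar s$ we have $\omega=1$ and $t>1$, so $\dot C<0$ by \eqref{eq:foc}.

The recursion extends smoothly through $p=0$, with $b_i=p+O(p^2)$. So $(\nu,s)$ are smooth coordinates near $s=0$, where $D=1$, and by \eqref{eq:ids} $d/s^k$ is smooth and positive there. As $s\downarrow0$, therefore, $\lambda\to0$, $\delta$ stays bounded, and $\omega t\to0$. Thus $\dot C>0$ for small $s$.

By Lemma~\ref{lem:crit}, $\dot C$ has a negative derivative in $s$ at each of its zeros. It thus has exactly one zero $s^*\in(0,\bar s)$, and it has the sign of $s^*-s$. Define $c_r(N)\in(0,1/N)$ as the value of $C$ at $s^*$. The equilibrium threshold is the solution $s=a_r$ of $C=c$, so
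\[
N\,\frac{\partial a_r}{\partial N}=\frac{\dot C}{C'} .
\]
This has the sign of $a_r-s^*$, which is the sign of $c_r(N)-c$.

\emph{Part (ii).} By the implicit function theorem and Lemma~\ref{lem:crit}, $s^*$ is smooth in $\nu$, with $\nu\,ds^*/d\nu=-\cS C/\dot C'<0$. Since $\dot C=0$ at $s^*$, we get $dc_r/d\nu=C'\,ds^*/d\nu>0$. So $c_r$ is strictly decreasing in $N$.

\emph{Part (iii).} Let $r\leq k-2$ and $c=c_r(N)$. Then $s=a_r$ is stationary in $N$, so $N\,\partial a_{r+1}/\partial N=-\dot b_{j-1}$. This is positive by Lemma~\ref{lem:sign}. Part (i) for round $r+1$ gives $c_r(N)<c_{r+1}(N)$.

\emph{Part (iv).} By \eqref{eq:ids}, $1\leq b_{i+1}/b_i\leq1+\nu$ and $b_k\geq d_k$. At zero cost $d_k=N^{-1/n}\to1$, so $a_r(N,0)\to1$. For fixed $M\geq2$ and $N\geq M$, parts (i) and (ii) give
\[
a_r\bigl(N,c_r(N)\bigr)\geq a_r\bigl(M,c_r(N)\bigr),
\]
and the right side tends to $a_r(M,0)$ as $N\to\infty$. Letting $M\to\infty$ shows that $a_r(N,c_r(N))\to1$. Along the curve $c=c_r(N)$, all thresholds therefore tend to one, and $D\to k$. Lemma~\ref{lem:crit} gives $\omega\leq1/t\leq1/\ln N$ on this curve. Hence $Nc_r(N)=(1-\omega)/D\to1/k$.
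\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:recall}]
Differentiation gives
\[
\frac{\partial\Theta}{\partial A}=A^{N-2}(1-A)\Bigl(n\ln\frac1A-1\Bigr).
\]
So $\Theta$ rises from $-1/N^2$ on $(0,e^{-1/n})$ and then falls to zero at $A=1$. It has exactly one zero $A^*(N)$ in $(0,1)$, at which $\partial\Theta/\partial A>0$, and it has the sign of $A-A^*(N)$. Since $\partial\Theta/\partial N<0$ at that zero, $A^*$ is smooth with a positive derivative.

Let $c^R(N)$ be the right side of \eqref{eq:recall} at $A=A^*(N)$. That right side is decreasing in $a$, so $\partial a^*/\partial N$ has the sign of $c^R(N)-c$. Its partial derivative in $N$ vanishes at $A^*(N)$, so $c^R$ is strictly decreasing.

As $N\to\infty$, locally uniformly in $\ell>0$,
\[
NR(e^{-\ell/N},N)\to e^{-\ell}(1+\ell),\qquad N^2\Theta(e^{-\ell/N},N)\to e^{-\ell}(1+\ell+\ell^2)-1 .
\]
The second limit vanishes at zero, has derivative $e^{-\ell}\ell(1-\ell)$, and tends to $-1$. It is therefore positive on $(0,L)$ and negative on $(L,\infty)$. Hence $N\ln(1/A^*(N))\to L$, and
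\[
Nc^R(N)\to\frac{1-e^{-L}(1+L)}k=\frac{L^2e^{-L}}k .
\]
For $c<c^R(2)$ the peak solves $c^R(N)=c$, which gives the remaining claims.
\end{proof}

\begin{thebibliography}{9}

\bibitem[Brookins et~al.(2026)]{BUT2026}
Brookins, Usvitskiy, and Taylor (2026). Work on continuous-time research tournaments, as described in Section~4.2 of Ozdenoren and Erkurt (2026).

\bibitem[Ozdenoren and Erkurt(2026)]{OE2026}
Ozdenoren, E. and M. Erkurt (2026). Search contests. arXiv:2603.20683.

\bibitem[Seel and Strack(2013)]{SeelStrack2013}
Seel, C. and P. Strack (2013). Gambling in contests. \emph{Journal of Economic Theory} 148(5), 2033--2048.

\bibitem[Taylor(1995)]{Taylor1995}
Taylor, C.~R. (1995). Digging for golden carrots: An analysis of research tournaments. \emph{American Economic Review} 85(4), 872--890.

\bibitem[Whitmeyer(2017)]{Whitmeyer2017}
Whitmeyer, M. (2017). A competitive optimal stopping game. \emph{The B.E. Journal of Theoretical Economics} 18(1).

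\end{thebibliography}

\end{document}
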